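\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\brr}{\overline}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Analytic regularizability in finite type]{On the analytic regularizability of locally integrable structures of finite type}
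\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F05, 32V05, 32V25, 32V40}

\begin{abstract}
We give a necessary and sufficient condition for a smooth locally integrable structure of finite type to be real-analytic in suitable coordinates. The condition is a Cauchy estimate for one matrix function, differentiated only along the structure bundle. We prove that it characterizes regularizability in two settings, with no assumption on the rank or the signature of the Levi form.

The first setting is that of all finite type structures of hypersurface type. As a consequence, we determine which compact smooth hypersurfaces in complex space are CR diffeomorphic to real-analytic CR manifolds. The second is that of finitely nondegenerate CR submanifolds of finite type and arbitrary codimension. There the estimate is computed directly from the defining equations. The earlier criteria of Kossovskiy--Zaitsev and Kossovskiy--Novelli concern hypersurface type and a definite Levi form.

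Both results come from a reflection principle that constructs the analytic structure. Examples show that the condition is not sufficient at points of infinite type, nor at degenerate points in codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real-analytic system of complex vector fields can be complexified, and much of its local theory rests on this fact \cite{BER,BCH,T}. Analyticity, however, is destroyed by a smooth change of coordinates. For instance, the image of a real-analytic CR submanifold under a smooth CR embedding is in general only smooth. One would like to recognize the structures that are analytic in disguise.

\begin{question}\label{Q}
Let $\VV$ be a smooth locally integrable structure on a manifold $M$, and let $p\in M$. When is there a smooth chart near $p$ in which $\VV$ is real-analytic?
\end{question}

Following Kossovskiy and Novelli \cite{KN}, who posed the question for structures of hypersurface type, we then call $\VV$ \emph{analytically regularizable} at $p$. The first answer for a class of CR structures is due to Kossovskiy and Zaitsev. It uses the function $\Phi$ that expresses the $2$-jets of the formal Segre varieties through their $1$-jets.

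\begin{Thm}[Kossovskiy--Zaitsev \cite{KZ}]
A smooth strictly pseudoconvex hypersurface in $\C^{n+1}$ is analytically regularizable at a point if and only if $\Phi$ extends holomorphically, and smoothly up to the boundary, to the part of the $1$-jet space lying over the pseudoconvex side, near the corresponding $1$-jet.
\end{Thm}

This property is called Condition (E) in \cite{KZ}. In \cite{KN} the criterion was carried over to structures of hypersurface type with definite Levi form, by reduction to an invariant strictly pseudoconvex submanifold. The purpose of this paper is to treat degenerate Levi forms and higher codimension.

Let $\VV$ have rank $n$ and let $Z$ be any complete set of first integrals. Choose smooth functions $\lambda=(\lambda_1,\dots,\lambda_n)$ such that $(dZ,d\lambda)$ is a coframe, and let $L_1,\dots,L_n$ be the sections of $\VV$ with $L_j\lambda_k=\delta_{jk}$. In this coframe the conjugate bundle $\brr\VV$ is the graph of a matrix function $\Phi$. We say that $\VV$ satisfies \emph{Condition (E)} at $p$ if, for some $\lambda$ and some $C>0$,
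\begin{equation}\label{E}
|L^\alpha\Phi|\le C^{|\alpha|+1}\alpha!\qquad\text{for all }\alpha\in\mathbb N^n
\end{equation}
on a neighborhood of $p$. If $\VV$ is not a CR structure, some of the $\lambda_j$ are required to be real; see Definition \ref{defE}. Note that \eqref{E} involves no derivatives in the conjugate or the transversal directions.

\begin{Thm}\label{thmH}
Let $\VV$ be a smooth locally integrable structure of hypersurface type which is of finite type at $p$. Then $\VV$ is analytically regularizable at $p$ if and only if it satisfies Condition (E) at $p$.
\end{Thm}

Finite type is meant in the sense of Lie brackets. The structure may be holomorphically degenerate, and $\dim\VV\cap\brr\VV$ may jump in any manner. A minimal analytic structure is of finite type by Nagano's theorem, so Theorem \ref{thmH} covers every minimal point.

Under finite nondegeneracy we can allow any codimension, and no auxiliary unknown remains. Let $M\subset\C^n_z\times\C^d_w$ be a smooth generic submanifold of codimension $d$, with $(1,0)$ tangent fields $X_1,\dots,X_n$ normalized by $X_jz_k=\delta_{jk}$. Finite nondegeneracy at $p$ means that one can pick $\xi_1,\dots,\xi_n$ among the functions $X^\alpha w_l$ so that $(dz,dw,d\xi)$ is a coframe on $M$ at $p$.

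\begin{Thm}\label{thmC}
Let $M\subset\C^{n+d}$ be a smooth generic submanifold which is finitely nondegenerate and of finite type at $p$. Fix any $\xi$ as above, and let $L_j$ be the CR vector fields with $L_j\xi_k=\delta_{jk}$. The following are equivalent:
\begin{enumerate}
\item $M$ is CR diffeomorphic near $p$ to a real-analytic generic submanifold;
\item $M$ satisfies Condition (E) at $p$;
\item the matrix $\Phi=(X_jw_l,\,X_j\xi_k)$ satisfies \eqref{E} near $p$.
\end{enumerate}
\end{Thm}

The two hypotheses are mild: in positive CR dimension they can be achieved at all points by a small deformation \cite{BRZ}. For a strictly pseudoconvex hypersurface one takes $\xi_j=X_jw$, and $(X_j\xi_k)$ is the $\Phi$-function of \cite{KZ}. A reformulation of that case by derivative bounds is announced in \cite[Remark 1.1]{KN}, with reference to \cite{KZ2}.

For compact hypersurfaces we obtain an answer with no side assumption.

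\begin{Thm}\label{thmG}
A compact connected smooth real hypersurface in $\C^{n+1}$, $n\ge1$, is CR diffeomorphic to a real-analytic CR manifold if and only if it is of finite type and satisfies Condition (E) at every point.
\end{Thm}

Behind these results is a reflection principle in which the analytic structure is part of the conclusion. If $M\subset\C^D$ is a smooth totally real submanifold of dimension $D$, then each $\C T_qM$ is identified with $\C^D$. A subbundle of $\C TM$ thus becomes a map from $M$ to a Grassmannian.

\begin{Thm}\label{thmR}
Let $\VV$ be a smooth abstract CR structure on such a manifold $M$. Assume that $\VV$ is of hypersurface type, or that it is finitely nondegenerate and of finite type at $p$. If $\VV$ and its conjugate $\brr\VV\subset\C TM$ extend holomorphically to one and the same wedge with edge $M$ at $p$, then $\VV$ is analytically regularizable at $p$. In particular, it is locally embeddable.
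\end{Thm}

The two cases need different arguments. For hypersurface type we use the idea of \cite{KZ} of building the missing side of a hypersurface from the Segre foliation. We carry out the gluing along a single direction of the wedge, with elliptic structures in place of complex ones, and the Levi form then plays no role. In higher codimension two opposite wedges do not fill a neighborhood, and this method is not available. We instead construct an invariant ordinary differential equation on a bundle of frames and solve it in complex time.

\begin{Rem}
The hypotheses are needed. Theorem \ref{thmH} fails at points of infinite type, already in $\C^2$ (Example \ref{exinf}). In codimension two, finite type and Condition (E) do not imply regularizability (Example \ref{exc2}). We do not obtain a criterion in terms of given first integrals at nonminimal points.
\end{Rem}

\begin{Rem}
Unlike Theorem \ref{thmC}, Theorem \ref{thmH} leaves $\lambda$ to be chosen. In that generality Question \ref{Q} contains the problem of deciding whether a smooth function germ is right-equivalent to an analytic one. Indeed, let $Z=s+i\phi(t)$, where $\phi$ takes both signs in every neighborhood of $0$. By \cite{BT} all solutions are holomorphic functions of $Z$, so the structure is regularizable exactly when $\phi$ is analytic in some chart. Example \ref{exfin} shows that, for CR structures too, the condition at a degenerate point does not reduce to the conditions at nearby points.
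\end{Rem}

\section{Preliminaries}

\subsection{Locally integrable structures}
Throughout, smooth means $C^\infty$, and neighborhoods of $p$ are shrunk without mention. Let $\dim M=D$, let $\VV\subset\C TM$ be a smooth involutive subbundle of rank $n$, and put $m=D-n$. A \emph{solution} is a function annihilated by $\VV$. The structure is \emph{locally integrable} if it has smooth solutions $Z=(Z_1,\dots,Z_m)$ with independent differentials, called a complete set of first integrals.

The \emph{characteristic space} $T^\circ_p$ consists of the real covectors annihilating $\VV_p$. The structure is \emph{elliptic} at $p$ if $T_p^\circ=0$, of \emph{hypersurface type} if $\dim T^\circ_p\le1$, and \emph{CR} if $\VV\cap\brr\VV=0$. It is of \emph{finite type} at $p$ if the sections of $\VV$ and $\brr\VV$ and their iterated brackets span $\C T_pM$. We shall use Nirenberg's theorem that a smooth elliptic involutive structure is locally integrable \cite{N,BCH}.

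A \emph{complex chart} is a smooth map $y\colon M\to\C^D$ such that $dy_1,\dots,dy_D$ are independent over $\C$. It embeds $M$ as a totally real submanifold, and the dual frame $\partial/\partial y_k$ consists of commuting complex vector fields. A \emph{real chart} is a complex chart with real components.

For a CR structure, split $Z=(z,w)$ so that $dz_1,\dots,dz_n$ are independent on $\brr\VV_p$. Let $X_j$ be the sections of $\brr\VV$ with $X_jz_k=\delta_{jk}$; they commute. The functions $X^\alpha w_l$, $|\alpha|\ge1$, are the \emph{Segre jets}. The structure is \emph{finitely nondegenerate} at $p$ if $n$ of them complete $Z$ to a complex chart. This is the usual notion \cite[Chapter XI]{BER}. It depends only on the Taylor series of $\VV$ at $p$ and not on the choice of $Z$, even among formal first integrals. So it also makes sense for abstract CR structures.

\subsection{Wedges}
Let $E$ be a submanifold of a Euclidean space, $e\in E$, and $\nu$ a vector not tangent to $E$ at $e$. A \emph{wedge} with edge $E$ and direction $\nu$ is a set $\{a\in\Omega:\rho(a)\in\Gamma\}$. Here $\Omega$ is a neighborhood of $e$, $\rho$ is a defining map of $E$, and $\Gamma\not\ni0$ is an open convex cone containing $d\rho_e(\nu)$. We use the following elementary fact.

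\begin{itemize}
\item[(W0)] Let a smooth map $\Theta$ send $(E,e)$ into $(E',e')$. Then the preimage of a wedge with edge $E'$ and direction $d\Theta_e(\nu)$ contains a wedge with edge $E$ and direction $\nu$.
\end{itemize}
Indeed, $\rho'\circ\Theta=A\rho$ for a smooth matrix function $A$.

For a complex chart $y$ and $0\ne v\in T_pM$, let $\WW(y,v)$ be the ring of smooth germs $u$ at $p$ such that $u\circ y^{-1}$ is the continuous boundary value of a holomorphic function in some wedge with edge $y(M)$ and direction $i\,dy(v)$. It has the following properties.

\begin{itemize}
\item[(W1)] The holomorphic extension is unique, and in a smaller wedge it is smooth up to the edge \cite[Chapter VII, in particular \S7.5]{BER}; see also \cite{PK}. Hence it is the restriction of a smooth function on a full neighborhood of $y(p)$, and $\WW(y,v)$ is stable under the $\partial/\partial y_k$.
\item[(W2)] If a complex chart $y'$ has its components in $\WW(y,v)$, then $\WW(y',v)=\WW(y,v)$.
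\item[(W3)] If $x$ is a real chart and $u,\bar u\in\WW(x,v)$, then $u$ is real-analytic in $x$.
\end{itemize}
For (W2), the smooth extension of $y'\circ y^{-1}$ is a local diffeomorphism with complex-linear differential at $y(p)$, and (W0) applies to it and to its inverse. Property (W3) is the edge-of-the-wedge theorem.

\begin{Def}
The pair $(\VV,\brr\VV)$ is \emph{defined over} $\WW=\WW(y,v)$ if each of the two bundles has a frame whose coefficients with respect to the $\partial/\partial y_k$ lie in $\WW$.
\end{Def}

This is the extension hypothesis of Theorem \ref{thmR}. In both cases of that theorem, the task is to find a real chart in $\WW$.

\begin{Lem}\label{real}
If $(\VV,\brr\VV)$ is defined over $\WW$ and $\WW$ contains the components of a real chart $x$, then $\VV$ is real-analytic in $x$.
\end{Lem}

\begin{proof}
By (W1), the coefficients of the given frames with respect to the $\partial/\partial x_k$ lie in $\WW$. After renumbering the $x_k$, the bundle $\VV$ is the graph of a matrix $A$, and $\brr\VV$ is the graph of $\bar A$. So $A$ and $\bar A$ have entries in $\WW$, and $\WW=\WW(x,v)$ by (W2). Now apply (W3).
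\end{proof}

\subsection{Condition (E)}
Fix a complete set of first integrals $Z$, and put $n'=\dim_\C(\VV_p\cap\brr\VV_p)$. Thus $n'$ is the real dimension of $\VV_p\cap T_pM=\ker dZ|_{T_pM}$. We call $\lambda=(\lambda_1,\dots,\lambda_n)$ \emph{admissible} if
\begin{itemize}
\item $y=(Z,\lambda)$ is a complex chart, and
\item $n'$ of the $\lambda_j$, denoted $t=(t_1,\dots,t_{n'})$, are real-valued, and $(Z,t)$ is an immersion at $p$.
\end{itemize}
The second requirement is void for CR structures. The commuting fields $L_j=\partial/\partial\lambda_j$ span $\VV$. Let $\Phi(q)$ be the matrix of the $n$-plane $dy(\brr\VV_q)\subset\C^D$ in an affine chart of the Grassmannian.

\begin{Def}\label{defE}
The structure $\VV$ satisfies \emph{Condition (E)} at $p$ if \eqref{E} holds near $p$ for some admissible $\lambda$.
\end{Def}

Our theorems hold for every choice of $Z$. The next lemma turns \eqref{E} into an extension property. It also shows that the choice of the affine chart does not matter.

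\begin{Lem}\label{ext}
The estimate \eqref{E} holds near $p$ if and only if $\Phi(q)=F(q,\lambda(q))$, where $F(q,\mu)$ is continuous near $(p,\lambda(p))\in M\times\C^n$, holomorphic in $\mu$, and a solution in $q$.
\end{Lem}

\begin{proof}
Assume \eqref{E} and set
\begin{equation}\label{F}
F(q,\mu)=\sum_\alpha\frac{L^\alpha\Phi(q)}{\alpha!}\,(\mu-\lambda(q))^\alpha .
\end{equation}
The series converges uniformly near $(p,\lambda(p))$. Applying $L_j$ to the sum over $|\alpha|\le N$ leaves only $\sum_{|\alpha|=N}(L_jL^\alpha\Phi)(\mu-\lambda)^\alpha/\alpha!$, which tends to zero uniformly. So $L_jF=0$ in the sense of distributions.

Conversely, expand $F$ in powers of $\mu-\lambda(p)$. The coefficients are solutions, so $L^\alpha\Phi(q)=(\partial_\mu^\alpha F)(q,\lambda(q))$. Cauchy's inequalities give \eqref{E}.
\end{proof}

\section{Condition (E) and the extension to a wedge}

Necessity holds for all structures.

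\begin{Prop}\label{nec}
If $\VV$ is analytically regularizable at $p$, then it satisfies Condition (E) at $p$. If moreover $\VV$ is a finitely nondegenerate CR structure, then \eqref{E} holds for every admissible $\lambda$ made of Segre jets.
\end{Prop}

\begin{proof}
Work in a chart in which $\VV$ is analytic. Choose analytic first integrals $Z'$. Choose real analytic functions $t$ whose differentials are coordinates on $\VV_p\cap T_pM$, and complete them to an analytic admissible $\lambda'$.

Let $\RR$ be the ring of germs $G(u,\lambda')$, where $u$ is a finite tuple of smooth solutions and $G$ is holomorphic near $(u(p),\lambda'(p))$. It contains $Z$. It also contains all analytic germs, as these are holomorphic functions of $(Z',\lambda')$. The frame dual to $(dZ',d\lambda')$ commutes, so it maps solutions to solutions and preserves $\RR$. Hence $\RR$ is stable under all vector fields with coefficients in $\RR$.

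The bundle $\brr\VV$ has an analytic frame. Therefore $\Phi$ has entries in $\RR$ for every admissible $\lambda$ with components in $\RR$, for example $\lambda=\lambda'$. In the CR case the $X_j$ have coefficients in $\RR$, so the Segre jets lie in $\RR$ as well.

Let $\lambda=G(u,\lambda')$ be admissible. The matrix $\partial G/\partial\lambda'$ is invertible at the base point, because $d\lambda$ and $d\lambda'$ are both coordinates on $\VV_p$. Thus $\lambda'$ is a holomorphic function of $(u,\lambda)$. Consequently $\Phi$ is a holomorphic function of $\lambda$ and finitely many solutions, and Lemma \ref{ext} applies.
\end{proof}

In the other direction, finite type converts Condition (E) into the hypothesis of the reflection principle. For Levi-nondegenerate hypersurfaces, the totally real edge below is the one introduced by Webster \cite{W}.

\begin{Prop}\label{wedge}
Let $\VV$ be of finite type at $p$, and let \eqref{E} hold for an admissible $\lambda$. Put $y=(Z,\lambda)$. Then $(\VV,\brr\VV)$ is defined over $\WW(y,v)$ for some $v$.
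\end{Prop}

\begin{proof}
The bundle $\VV$ has constant coefficients in the chart $y$, so only $\Phi$ is at issue. Take $\lambda(p)=0$ and write $F(q,\mu)=\sum c_\alpha(q)\mu^\alpha$. The $c_\alpha$ are continuous solutions on a fixed neighborhood of $p$, and $|c_\alpha|\le C_1^{|\alpha|+1}$. By the Baouendi--Treves theorem \cite{BT}, there is a compact neighborhood $U$ of $p$ on which each $c_\alpha$ is a uniform limit of polynomials in $Z$. These polynomials also converge on the polynomial hull $K$ of $Z(U)$, and the limits obey the same bounds. Hence $\Phi=\widetilde F\circ y$, where $\widetilde F$ is continuous on $K\times B$ and holomorphic in its interior, for a ball $B$ about $0$. It remains to find a wedge with edge $y(M)$ in this interior.

We use Marson's construction \cite{Ma}. The set
\[
M^\bullet=\{(Z(q),\,c+it(q)):q\in M,\ c\in\R^{n'}\}\subset\C^{m+n'}
\]
is a generic submanifold near the point $p^\bullet$ given by $q=p$, $c=0$. Its CR fields are the lifts $L-i(Lt)\cdot\partial_c$ of the sections $L$ of $\VV$. Their brackets project to the brackets on $M$, and the complex tangent space at $p^\bullet$ contains $\{0\}\times\C^{n'}$. So $M^\bullet$ is of finite type at $p^\bullet$. If $M^\bullet$ is open, then $K$ is a neighborhood of $Z(p)$ and we are done.

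Otherwise, let $U^\bullet$ be a small neighborhood of $p^\bullet$ in $M^\bullet$ lying over $U$. By Tumanov's theorem \cite{Tu}, all continuous CR functions on $U^\bullet$ extend holomorphically to a fixed wedge $W^\bullet$ with edge $M^\bullet$. Applying this to reciprocals of polynomials shows that $W^\bullet$ lies in the polynomial hull of $\brr{U^\bullet}$. Thus $W^\bullet$ projects into the interior of $K$.

Since $M^\bullet$ is generic and its tangent space contains $\{0\}\times\C^{n'}$, the direction of $W^\bullet$ has a representative $(i\,dZ(v),0)$ with $v\in T_pM$. Let $\pi$ be a smooth retraction of a neighborhood of $y(p)$ onto $y(M)\cong M$. The map $(Z,\mu)\mapsto(Z,\,it(\pi(Z,\mu)))$ sends $y(M)$ into $M^\bullet$, and it sends $i\,dy(v)$ to the direction of $W^\bullet$. By (W0), the preimage of $W^\bullet$ contains the required wedge.
\end{proof}

\section{Structures of hypersurface type}

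\begin{Thm}\label{glue}
Let $\VV$ be a smooth involutive structure with $\dim T_p^\circ\le1$, and let $(\VV,\brr\VV)$ be defined over $\WW=\WW(y,v)$. Assume that $\WW$ contains real functions $t_1,\dots,t_{n'}$ whose differentials are coordinates on $\VV_p\cap T_pM$. Then $\VV$ is analytically regularizable at $p$.
\end{Thm}

\begin{proof}
The finitely many functions in the hypothesis extend to a common wedge $W$. We may therefore move $v$ slightly and assume that
\begin{equation}\label{nonchar}
\theta(v)\ne0\qquad\text{for }0\ne\theta\in T^\circ_p .
\end{equation}
This is the only place where hypersurface type is used.

The extensions of $\VV$ and $\brr\VV$ are holomorphic distributions $\FF$ and $\GG$ on $W$. They are involutive by the uniqueness in (W1), and they are restrictions of smooth plane fields defined near $y(p)$.

Fix a real chart $x$ centered at $p$, and regard $v$ as a vector in $\R^D$. Let $\widetilde y$ be an almost holomorphic extension of $y$, and put
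\[
\iota(x,\tau)=\widetilde y(x+i\tau v),\qquad 0\le\tau<\varepsilon .
\]
For $\tau>0$ this point lies in $W$, at distance at least $c_0\tau$ from the complement, where $c_0>0$. If $u\in\WW$, the pull-back by $\iota$ of its extension has Taylor series $\sum_j(i\tau)^j(v\cdot\partial_x)^ju(x)/j!$ along $\tau=0$. We write $u(x+i\tau v)$ for this formal series, for any smooth $u$.

\smallskip
\emph{Step 1: gluing.} Let $T'_+$ be the pull-back by $\iota$ of the bundle of $(1,0)$-forms annihilating $\FF$. It is a bundle of rank $m$ over $\{\tau\ge0\}$. Define $T'_-$ over $\{\tau\le0\}$ by doing the same with $\GG$, conjugating, and replacing $\tau$ by $-\tau$.

Number the coordinates so that the annihilator of $\VV$ has a basis $dx_k+\sum_{l>m}a_{kl}\,dx_l$, $k\le m$. Then $T'_+$ has a unique basis whose $k$-th element is $dx_k$ plus a combination of $dx_{m+1},\dots,dx_D,d\tau$. The Taylor series of this element along $\tau=0$ is
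\begin{equation}\label{taylor}
d(x_k+i\tau v_k)+\sum_{l>m}a_{kl}(x+i\tau v)\,d(x_l+i\tau v_l).
\end{equation}
For $\GG$ we get the same series with $\bar a_{kl}$ in place of $a_{kl}$. Conjugation followed by $\tau\mapsto-\tau$ turns it back into \eqref{taylor}. Hence $T'_+$ and $T'_-$ form a smooth bundle $T'$ on $M\times(-\varepsilon,\varepsilon)$. Its annihilator is involutive for $\tau\ne0$, and so everywhere.

The fiber of $T'$ at $(p,0)$ consists of the covectors $\theta+i\theta(v)\,d\tau$, where $\theta$ annihilates $\VV_p$. Such a covector is real only if $\theta\in T^\circ_p$ and $\theta(v)=0$. By \eqref{nonchar}, the glued structure is elliptic. Nirenberg's theorem gives smooth functions $Z'_1,\dots,Z'_m$ near $(p,0)$ whose differentials span $T'$. Their restrictions to $\tau=0$ are a complete set of first integrals of $\VV$.

\smallskip
\emph{Step 2: extension along the leaves.} We claim that if $f$ is smooth on $\{\tau\ge0\}$ near $(p,0)$ and $df$ is a section of $T'_+$, then $f(\cdot,0)\in\WW$.

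The immersion $\iota$ is transversal to $\FF$, viewed as a real plane field. Indeed, a real covector annihilating $\FF$ has the form $\RE\omega$, with $\omega$ a $(1,0)$-form annihilating $\FF$. If $\iota^*\RE\omega=0$ at $(p,0)$, then $i\,\iota^*\omega$ is a real element of $T'$, and so $\omega=0$. We can therefore choose smooth real sections $N_1,\dots,N_{D-1}$ of $\FF$ near $y(p)$ such that
\[
\Psi(x,\tau,c)=\exp\Big(\sum c_jN_j\Big)\big(\widetilde y(x+i\tau v)\big)
\]
is a local diffeomorphism $\R^{2D}\to\C^D$.

If $\delta>0$ is small and $|c|<\delta\tau$, the trajectory defining $\Psi(x,\tau,c)$ has length less than $c_0\tau$. It thus stays in $W$, inside one leaf of $\FF$. By (W0), the set $W_1=\Psi(\{|c|<\delta\tau\})$ contains a wedge with edge $y(M)$ and direction $i\,dy(v)$. Define $\widetilde f(\Psi(x,\tau,c))=f(x,\tau)$ on $W_1$. This function has the continuous boundary value $f(\cdot,0)$.

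To see that $\widetilde f$ is holomorphic, fix $(x_0,\tau_0,c^0)$ with $|c^0|<\delta\tau_0$. Take holomorphic first integrals $h=(h_1,\dots,h_m)$ of $\FF$ near $\iota(x_0,\tau_0)$. By transversality $h\circ\iota$ is a submersion to $\C^m$. Since $df$ is a complex linear combination of the $d(h_k\circ\iota)$, we have $f=G\circ h\circ\iota$ near $(x_0,\tau_0)$, with $G$ holomorphic. Continue $h$ as a system of first integrals along the trajectory. This gives a holomorphic germ $\widetilde h$ at $\Psi(x_0,\tau_0,c^0)$ such that $\widetilde h(\Psi(x,\tau,c))=h(\iota(x,\tau))$ for nearby parameters. So $\widetilde f=G\circ\widetilde h$ there, and the claim is proved.

\smallskip
\emph{Step 3: a real chart.} Step 2 gives $Z'_k(\cdot,0)\in\WW$. The same argument for $\GG$, applied to $\brr{Z'_k(x,-\tau)}$, gives $\brr{Z'_k(\cdot,0)}\in\WW$. Hence the real functions $\RE Z'_k$, $\IM Z_k'$ and $t_l$ on $M$ all lie in $\WW$. The common kernel of the $dZ_k'$ in $T_pM$ is $\VV_p\cap T_pM$, so $D$ of these functions form a real chart. Lemma \ref{real} finishes the proof.
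\end{proof}

For CR structures $n'=0$, and Theorem \ref{glue} is the first case of Theorem \ref{thmR}.

\begin{proof}[Proof of Theorem \ref{thmH}]
Necessity is Proposition \ref{nec}. For sufficiency, apply Proposition \ref{wedge} and then Theorem \ref{glue}. The functions $t_l$ lie in $\WW$ because they are components of $y$.
\end{proof}

\section{CR structures of arbitrary codimension}

In this section $\VV$ is a smooth CR structure which is finitely nondegenerate and of finite type at $p$. We first show that a frame of high order has a distinguished extension to the next order. The construction draws on the Segre chains and reflection identities of Baouendi, Ebenfelt and Rothschild \cite{BER}, and it is related to the complete systems of Ebenfelt \cite{E} and Kim--Zaitsev \cite{KiZ}. We need a rule that is rational in the jets of the two bundles and invariant under complex changes of coordinates, since only such a rule can be continued into the wedge.

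\subsection{Formal pairs}
A \emph{pair} $\sigma=(\FF,\GG)$ consists of two formal involutive distributions of rank $n$ on $(\C^D,0)$ with $\FF(0)\cap\GG(0)=0$. Its conjugate is $\bar\sigma=(\brr\GG,\brr\FF)$, and $\sigma$ is \emph{real} if $\bar\sigma=\sigma$.

Fix a local diffeomorphism $h_0\colon(\R^D,0)\to(M,p)$, and let $\sigma_0$ be the Taylor series of $h_0^*(\VV,\brr\VV)$. This is a real pair. We write both distributions of a pair near $\sigma_0$ as graphs over the same $n$ coordinates, and we speak of the Taylor coefficients of $\sigma$ accordingly.

Let $G_r$ be the group of formal complex diffeomorphisms $g(x)=x+O(|x|^{r+1})$. For $g\in G_r$, let $[g]$ be its homogeneous part of degree $r+1$.

\begin{Prop}\label{inv}
There are an integer $r\ge1$, a $G_r$-invariant set of pairs $\UU\ni\sigma_0$, and a map $I$ from $\UU$ to the homogeneous polynomial maps $\C^D\to\C^D$ of degree $r+1$, such that:
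\begin{enumerate}
\item $\UU$ is defined by the nonvanishing of finitely many polynomials in the Taylor coefficients, and $I$ is a rational function of finitely many Taylor coefficients, regular on $\UU$;
\item $I(g^*\sigma)=I(\sigma)-[g]$ for $g\in G_r$ and $\sigma\in\UU$;
\item $I(\sigma)$ is real if $\sigma$ is real.
\end{enumerate}
\end{Prop}

We begin with a chart adapted to one foliation. Suppose that a reference pair formally equivalent to $\sigma_0$ is given. Choose a linear subspace $T\subset\C^D$ complementary to $\FF(0)$, and linear coordinates $\ell$ on $T$. Let $Z$ be the formal first integrals of $\FF$ that equal $\ell$ on $T$. By finite nondegeneracy, there are a splitting $Z=(z,w)$ and $n$ Segre jets $\xi_j=X^{\alpha_j}w_{l_j}$, formed with $X_j\in\GG$, such that
\[
\kappa=(Z,\ \xi-\xi(0))
\]
is a formal chart. Let $k\ge\max|\alpha_j|$.

Keeping these choices fixed, we get a chart $\kappa_\sigma$ for every pair $\sigma$ for which three determinants are nonzero. They express the transversality of $T$, the independence of $dz$ on $\GG(0)$, and the invertibility of $d\kappa(0)$. The Taylor coefficients of $\kappa_\sigma$ depend rationally on those of $\sigma$. Since $\sigma_0$ is real, the roles of $\FF$ and $\GG$ can be exchanged. The construction and the next lemma remain valid when the coefficients depend on formal parameters.

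\begin{Lem}\label{leaf}
Let $g\in G_{j+k}$ with $j\ge1$. If $\kappa_\sigma$ is defined, then so is $\kappa_{g^*\sigma}$, and
\[
\kappa_\sigma\circ g\circ\kappa_{g^*\sigma}^{-1}\equiv\id\pmod{(Z)^{j+1}},
\]
where $(Z)$ is the ideal generated by the first $m$ coordinates.
\end{Lem}

\begin{proof}
Transport the objects attached to $g^*\sigma$ by $g$, and mark them with a prime. Then $Z'$ is a system of first integrals of $\FF$, so $Z'=H(Z)$ for a formal map $H$. For $x\in T$ we have $Z'(g(x))=\ell(x)$ and $Z(g(x))=\ell(x)+O(|x|^{j+k+1})$. Hence $Z'\equiv Z$ modulo $(Z)^{j+k+1}$.

It follows that the coefficients of $X_i'-X_i$ lie in $(Z)^{j+k}$. By induction on $|\alpha|\le k$,
\[
X'^\alpha w'\equiv X^\alpha w\pmod{(Z)^{j+k+1-|\alpha|}} .
\]
So $\kappa'\equiv\kappa$ modulo $(Z)^{j+1}$. This is the assertion, because $\kappa'=\kappa_{g^*\sigma}\circ g^{-1}$.
\end{proof}

Thus agreement of two charts at a point gives agreement along a whole leaf, at the cost of $k$ orders. We now iterate this along a chain of leaves.

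\begin{proof}[Proof of Proposition \ref{inv}]
\emph{Step 1: a chain of leaves.} Let $A_1,\dots,A_{2n}$ be the graph frames of $\FF$ and $\GG$. By finite type, there are $D$ iterated brackets of these fields, of lengths $b_1,\dots,b_D$, whose values at $0$ are independent for $\sigma_0$. Let $b$ be a common multiple of the $b_i$.

For a bracket $B$ of length $b_i$, the corresponding iterated commutator of the flows $\exp(\pm\tau A_j)$ is $\id\pm\tau^{b_i}B+O(\tau^{b_i+1})$. Put $\tau=s_i^{b/b_i}$, where $s=(s_1,\dots,s_D)$ are formal parameters. Apply all these flows in succession to the origin. We obtain formal points $p_0=0,p_1(s),\dots,p_N(s)$. Consecutive points lie on a common leaf of $\FF$ or of $\GG$, and
\[
p_N(s)=E\,s^b+O(|s|^{b+1}),\qquad s^b:=(s_1^b,\dots,s_D^b).
\]
The columns of $E=E(\sigma)$ are the values of the brackets at $0$, up to sign. So $E(\sigma_0)$ is invertible.

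Below, $\approx$ denotes congruence modulo $(s)^{b+1}$. If $g\in G_r$ with $r\ge b$, and primes refer to $g^*\sigma$, then $g(p_i')\approx p_i'\approx p_i$ and $E'=E$.

\smallskip
\emph{Step 2: an invariant chain.} We define formal charts $C_i$ with parameters $s$ such that $C_i(0)\approx p_i$, starting from $C_0=\id$. Given $C_{i-1}$, let $\kappa_i$ be the adapted chart of the pair $C_{i-1}^*\sigma$, for the foliation that joins $p_{i-1}$ to $p_i$. The choices entering $\kappa_i$ are made once, for $\sigma=\sigma_0$ and $s=0$. Put
\[
u_i=\kappa_i\big(C_{i-1}^{-1}(p_i)\big).
\]
The first $m$ components of $u_i$ are $\approx0$, because $p_i$ is on the leaf of $p_{i-1}\approx C_{i-1}(0)$. Let $a_i(s)$ be the Taylor polynomial of degree $b$ of $u_i$. Its first $m$ components vanish identically. Set
\[
C_i(x)=C_{i-1}\big(\kappa_i^{-1}(a_i+x)\big).
\]
Then $C_i(0)\approx p_i$. Finally, put $\psi_\sigma(s)=C_N(0)$, so that
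\begin{equation}\label{lead}
\psi_\sigma(s)=E\,s^b+O(|s|^{b+1}).
\end{equation}

Let $\UU$ be the set of pairs for which $\det E$ and the finitely many determinants inverted above are nonzero at $s=0$. Each Taylor coefficient of $\psi_\sigma$ is a rational function of finitely many coefficients of $\sigma$, regular on $\UU$.

Let $k$ bound the orders of all Segre jets used, and put $r=Nk+b$. Let $\sigma\in\UU$ and $g\in G_r$. We claim that the charts $C_i'$ for $g^*\sigma$ are defined, and that
\begin{equation}\label{ind}
g\circ C_i'=C_i\circ g_i,\qquad g_i\in G_{r-ik},
\end{equation}
where $g_i$ has parameters $s$. This holds for $i=0$. If it holds for $i-1$, then $(C'_{i-1})^*g^*\sigma=g_{i-1}^*C_{i-1}^*\sigma$. By Lemma \ref{leaf}, $\kappa_i'$ is defined and
\[
\gamma:=\kappa_i\circ g_{i-1}\circ(\kappa_i')^{-1}\equiv\id\pmod{(Z)^{r-ik+1}} .
\]
We have $\gamma(u_i')=\kappa_i\big(C_{i-1}^{-1}(g(p_i'))\big)\approx u_i$. Also $\gamma(u_i')\approx u_i'$, since the first $m$ components of $u_i'$ are $\approx0$. Hence $a_i'=a_i$, and \eqref{ind} holds with $g_i(x)=\gamma(a_i+x)-a_i$. This map is in $G_{r-ik}$ because $a_i$ lies in $\{Z=0\}$.

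So $\UU$ is $G_r$-invariant. Evaluating \eqref{ind} for $i=N$ at $x=0$ gives the exact identity
\begin{equation}\label{equiv}
g\circ\psi_{g^*\sigma}=\psi_\sigma .
\end{equation}

\smallskip
\emph{Step 3: definition of $I$.} By \eqref{lead} and \eqref{equiv},
\[
\psi_{g^*\sigma}(s)=\psi_\sigma(s)-[g](E\,s^b)+O(|s|^{b(r+1)+1}).
\]
Collect the terms of $\psi_\sigma$ of degree $b(r+1)$ in which every exponent is divisible by $b$. Write their sum as $P_\sigma(s^b)$, where $P_\sigma$ is homogeneous of degree $r+1$. Then $I_0(\sigma)=P_\sigma\circ E^{-1}$ satisfies (1) and (2). So does $\brr{I_0(\bar\sigma)}$, on the conjugate set $\brr\UU$. The average of these two maps, on $\UU\cap\brr\UU$, satisfies (3) as well.
\end{proof}

\subsection{Construction of a real chart}

\begin{proof}[Proof of the second case of Theorem \ref{thmR}]
Let $(\VV,\brr\VV)$ be defined over $\WW=\WW(y,v)$. For a local diffeomorphism $h\colon(\R^D,0)\to M$, let $\sigma_h$ be the Taylor series of $h^*(\VV,\brr\VV)$. Let $P$ be a small neighborhood of $j^rh_0$ in the manifold of $r$-jets at $0$ of such maps. By Proposition \ref{inv}, $\sigma_h\in\UU$ whenever $j^rh\in P$.

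Call $h$ \emph{normal} if $I(\sigma_h)=0$. Since $I(\sigma_h)$ is real, $h\circ(\id+I(\sigma_h))$ is a normal map with the same $r$-jet as $h$. By (2), the $(r+1)$-jet of a normal map is determined by its $r$-jet, and it depends smoothly on it. We can thus define smooth real vector fields $H_1,\dots,H_D$ on $P$ by
\[
H_j(j^rh)=\frac{d}{d\tau}\Big|_{\tau=0}j^r\big(h(\,\cdot+\tau e_j)\big),\qquad h\text{ normal}.
\]

We compute these fields in the complex chart. Let $J$ be the space of polynomial maps $Q\colon\C^D\to\C^D$ of degree at most $r$. Embed $P$ in $J$ by $j^rh\mapsto Q=j^r(y\circ h)$, and let $Q_0$ be the image of $j^rh_0$. Let $\sigma_Q$ be the pull-back by the polynomial $Q$ of the Taylor series of $(\VV,\brr\VV)$ at $h(0)$, written in the coordinates $y$.

As formal series, $y\circ h=Q\circ g$ for a complex $g\in G_r$, and $\sigma_h=g^*\sigma_Q$. So $\sigma_Q\in\UU$, and $[g]=I(\sigma_Q)$ if $h$ is normal. Therefore
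\begin{equation}\label{H}
H_j(Q)=\frac{\partial}{\partial x_j}\Big(Q+Q'(0)\,I(\sigma_Q)\Big).
\end{equation}
The right side is a regular rational function of the nonconstant coefficients of $Q$ and of finitely many $y$-derivatives of the coefficients of $\VV$ and $\brr\VV$, evaluated at $Q(0)$. These derivatives lie in $\WW$. Substituting their extensions from (W1), we extend each $H_j$ to a smooth map from a neighborhood of $Q_0$ in $J$ to $J$. The extension is holomorphic on the set where $Q(0)$ lies in a certain wedge $W$ of direction $i\,dy(v)$.

For small $c\in\C^D$, solve
\[
\frac{dQ}{d\tau}=\sum_jc_jH_j(Q),\qquad Q|_{\tau=0}=Q_0,\qquad 0\le\tau\le1 .
\]
The solution $Q_{\tau,c}$ is smooth in $(\tau,c)$, and $Q_{\tau,c}=Q_{1,\tau c}$. Put $f(c)=Q_{1,c}(0)\in\C^D$.

For real $c$ the solution stays in $P$, so $f(\R^D)\subset y(M)$. By \eqref{H}, $df_0$ is the invertible complex-linear map $Q_0'(0)$. By (W0), $f$ maps some wedge
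\[
W_0=\{|c|<\varepsilon,\ \IM c\in\Gamma\},\qquad dh_0^{-1}(v)\in\Gamma,
\]
into $W$. If $c\in W_0$ and $0<\tau\le1$, then $\tau c\in W_0$, and so $Q_{\tau,c}(0)=f(\tau c)\in W$. The $H_j$ therefore satisfy the Cauchy--Riemann equations along the whole trajectory. It follows that $\partial Q_{\tau,c}/\partial\bar c_l$ solves a homogeneous linear differential equation in $\tau$ with zero initial value. Hence $f$ is holomorphic in $W_0$.

Let $x$ be the inverse of the local diffeomorphism $y^{-1}\circ f|_{\R^D}$. It is a real chart, and we have just shown that the components of $y$ lie in $\WW(x,v)$. By (W2), the components of $x$ lie in $\WW$. Lemma \ref{real} shows that $\VV$ is real-analytic in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
In the chart $(z,w,\xi)$, the bundle $\brr\VV$ is the graph of the matrix in (3). So (3) implies (2), and (1) implies (3) by Proposition \ref{nec}. If (2) holds, then the CR structure is regularizable by Proposition \ref{wedge} and Theorem \ref{thmR}. Analytic first integrals then embed $M$ as a real-analytic generic submanifold, which is (1).
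\end{proof}

\section{Applications to compact hypersurfaces and rigid structures}

We use Merker's theorem \cite{Me}: a smooth CR diffeomorphism between minimal, holomorphically nondegenerate real-analytic hypersurfaces is real-analytic.

\begin{proof}[Proof of Theorem \ref{thmG}]
Under either hypothesis $M$ is regularizable at every point; under the second this is Theorem \ref{thmH}. In a connected analytic chart the Levi determinant vanishes either identically or on a nowhere dense set. So the interior of the Levi-degenerate set is open and closed. A point of $M$ farthest from the origin is strictly pseudoconvex. Hence $M$ is Levi-nondegenerate on a dense set, and all its local analytic models are holomorphically nondegenerate.

Suppose that $M$ is of finite type and satisfies Condition (E) everywhere. By Merker's theorem, the transition maps between the local models are analytic. They define the required analytic structure.

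Conversely, suppose that $M$ is CR diffeomorphic to a real-analytic CR manifold. Condition (E) holds by Proposition \ref{nec}. The set $S$ of points of infinite type is closed. Near one of its points, write an analytic model in normal coordinates as $\IM w=\phi(z,\bar z,\RE w)$. The complex hypersurfaces in it are the sets $\{w=s\}$, with $s$ real and $\phi(\cdot,\cdot,s)\equiv0$. Such $s$ are isolated, because the model is not Levi-flat. So $S$ is a compact complex manifold of dimension $n\ge1$, on which the coordinates of $\C^{n+1}$ are holomorphic. It must be empty.
\end{proof}

The next statement extends \cite[Theorem 6.1]{KN} from strictly pseudoconvex hypersurfaces to arbitrary codimension.

\begin{Thm}
Let $M=\{\IM w=\phi(z,\bar z)\}\subset\C^{n+d}$ be smooth and finitely nondegenerate at $0$. Then $M$ is analytically regularizable at $0$ if and only if $\phi$ is real-analytic near $0$.
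\end{Thm}

\begin{proof}
Assume that $M$ is regularizable. The Segre jets are $2i\,\partial_z^\alpha\phi_l$, so they do not depend on $\RE w$. By Proposition \ref{nec}, the series \eqref{F} converges for $\lambda=\xi$. Its sum is a CR function independent of $\RE w$, hence a holomorphic function $F(z,\mu)$. Thus $\partial\xi/\partial z_j$ and $\partial\phi/\partial z_j$ are holomorphic functions of $(z,\xi)$.

Differentiating in $\bar z_j$ and summing, we express $\Delta\xi$ as an analytic function of $(z,\xi,\nabla\xi)$. By analytic elliptic regularity $\xi$ is real-analytic. Then so are the $\partial\phi/\partial z_j$, and so is the real function $\phi$. The converse is clear.
\end{proof}

\section{Examples}

Let $f$ be a CR function on a hypersurface $\{\IM w=|f|^2\}\subset\C^2$, with $f(0)=0$. For the $(1,0)$ tangent field with $Xz=1$ we have
\begin{equation}\label{Xf}
Xw=2i\bar f\,Xf,\qquad Xf=\frac{f_z}{1-2i\bar ff_w}.
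\end{equation}
The Levi form is a nonzero multiple of $|Xf|^2$, so it degenerates exactly where $f_z=0$. In the examples, functions given on a sector are extended smoothly to a neighborhood of the vertex.

\begin{Exa}[A degenerate point carries its own obstruction]\label{exfin}
Let $a(w)=\exp(-(-iw)^{-1/2})$ for $\IM w\ge0$, and
\[
M=\{\IM w=|z^3-3a(w)^2z|^2\}.
\]
This hypersurface is pseudoconvex and real-analytic away from $0$. It is spherical at every Levi-nondegenerate point, and its Taylor series at $0$ is $\IM w=|z|^6$.

Its Levi-degenerate set consists of the two curves $z=\pm a(w)$. They meet only at $0$, where they have contact of infinite order. Distinct branches of a semianalytic curve have finite contact. So $M$ is not regularizable at $0$, and by Theorem \ref{thmH} Condition (E) fails there.
\end{Exa}

\begin{Exa}[Infinite type]\label{exinf}
Let $a(w)=e^{-1/w^2}$ on the double sector $|\IM w|\le|\RE w|/2$. Put $f(z,w)=w(z^3-3a(w)^2z)$ and $M=\{\IM w=|f|^2\}$. Then $M$ contains $\{w=0\}$. The rest of its Levi-degenerate set lies on the two curves $z=\pm a(w)$. As before, $M$ is not regularizable at $0$.

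For $(z,w)\in M$ and $\mu$ small, let $\tau(z,w,\mu)$ be the small solution of $\tau=w-2if(z,w)f(\mu,\tau)$. It is smooth, and $\tau=w(1+O(|w|))$. Since $\IM w=O(|w|^2)$ on $M$, the value $\tau$ lies in the double sector, where $f$ satisfies the Cauchy--Riemann equations. So $\tau$ is CR in $(z,w)$ and holomorphic in $\mu$.

For $\mu=\bar z$ we have $\tau=\bar w$ and $f(\mu,\tau)=\bar f$. Since $X\bar z=0$, formula \eqref{Xf} and Lemma \ref{ext} show that Condition (E) holds with $\lambda=\bar z$.
\end{Exa}

\begin{Exa}[Codimension two]\label{exc2}
Let $\widehat a(w)=\sum_{k\ge1}k!\,w^k$. By the Borel--Ritt theorem, there is a smooth function $a$ near $0\in\C$, with Taylor series $\widehat a$, which is holomorphic on the sector $S=\{-\pi/4<\arg w<5\pi/4\}$. Define $M\subset\C^4$ by
\[
\IM w_1=|f|^2,\qquad\IM w_2=|z_1|^2,\qquad f=(w_1+w_2)z_2+a(w_1).
\]
Since $\IM w_1\ge0$ on $M$, the functions $f$ and $a'(w_1)$ are CR. We show that $M$ is of finite type and satisfies Condition (E) at $0$, but is not regularizable there.

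\smallskip
\emph{Finite type.} Give $z_1,z_2,w_2,w_1$ the weights $1,1,2,6$. The leading part is $\IM w_2=|z_1|^2$, $\IM w_1=|w_2z_2|^2$. For this model, $T=[X_1,\bar X_1]$ gives the direction of $\RE w_2$ at $0$, and $[T,[T,[X_2,\bar X_2]]]$ gives the direction of $\RE w_1$. Terms of higher weight do not affect their independence.

\smallskip
\emph{Condition (E).} On the hypersurface $\Sigma=\{(f,w_1):\IM w_1=|f|^2\}$, define a smooth function $\beta$ by $\beta=a(w_1-2if\beta)$. The argument $\tau=w_1-2if\beta$ satisfies
\[
\IM\tau=|f|^2-2\RE(f\beta)\ge-|\beta|^2\ge-C|\tau|^2,
\]
so $\tau\in S\cup\{0\}$. Hence $\beta$ is a CR function. Its holomorphic derivatives are $\beta_{w_1}=a'(\tau)/(1+2ifa'(\tau))$ and $\beta_f=-2i\beta\,\beta_{w_1}$.

The Taylor series of $\bar f-\brr{a(w_1)}$ on $\Sigma$ is $\bar f-\widehat a(w_1-2if\bar f)$. Up to a unit, this is the Taylor series of $\bar f-\beta$. Thus $\bar f-\beta=e\,(\bar f-\brr{a(w_1)})+\rho$, where $e$ and $\rho$ are smooth on $\Sigma$, $e(0)=1$, and $\rho$ is flat at $0$.

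Pull this back to $M$ and put $\theta=\bar w_1+\bar w_2$. Then $\bar f-\brr{a(w_1)}=\theta\bar z_2$. Moreover $|f|^2\le|\theta|$ and $|w_1|\le2|a(w_1)|\le2(|f|+|\theta|)$. So all derivatives of $\rho$ are $O(|\theta|^N)$ for every $N$, and $\rho/\theta$ is smooth on $M$ and flat at $0$. Therefore
\[
\lambda_1=\bar z_1,\qquad\lambda_2=\frac{\bar f-\beta}{\theta}=e\,\bar z_2+\frac\rho\theta
\]
is admissible. Let $\RR$ be the ring of holomorphic functions of $\lambda$ and finitely many smooth CR functions. From $\theta=w_1+w_2-2i(f\bar f+z_1\lambda_1)$ we get
\[
\bar f=\frac{\beta+\lambda_2(w_1+w_2-2iz_1\lambda_1)}{1+2if\lambda_2}\in\RR .
\]
The linear equations
\[
X_jw_2=2i\lambda_1\delta_{j1},\qquad X_jw_1=2i\bar f\,X_jf,
\]
\[
X_jf=(w_1+w_2)\delta_{j2}+z_2X_jw_2+(z_2+a'(w_1))X_jw_1
\]
show that $X_jw_l$ and $X_jf$ lie in $\RR$. Finally, $X_j\lambda_1=0$, and
\[
\theta\,X_j\lambda_2=-X_j\beta=-2i(\bar f-\beta)\beta_{w_1}X_jf .
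\]
So $X_j\lambda_2=-2i\lambda_2\beta_{w_1}X_jf\in\RR$. By Lemma \ref{ext}, Condition (E) holds.

\smallskip
\emph{Failure of regularizability.} Suppose that $h\colon(M',0)\to(M,0)$ is a smooth CR diffeomorphism, with $M'\subset\C^4$ real-analytic and generic. The Taylor series of $(z_1,f,w_1,w_2)\circ h$ is a formal holomorphic map from the minimal manifold $M'$ into a product of two Heisenberg spheres. This target is real-algebraic and contains no complex curve. By the theorem of Meylan, Mir and Zaitsev \cite{MMZ}, every such formal map converges.

Denote its components again by $z_1,f,w_1,w_2$. The differentials $dw_1$ and $dw_2$ are independent, so $\{w_1+w_2=0\}$ contains a holomorphic curve on which $w_1$ is a local coordinate. On that curve $f=\widehat a(w_1)$ as formal series. Hence $\widehat a$ converges, a contradiction.

By Proposition \ref{wedge}, this example also shows that finite nondegeneracy cannot be dropped from the second case of Theorem \ref{thmR}.
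\end{Exa}

\begin{thebibliography}{99}

\bibitem{BER} M.\,S. Baouendi, P. Ebenfelt and L.\,P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem{BRZ} M.\,S. Baouendi, L.\,P. Rothschild and D. Zaitsev, \emph{Deformation of generic submanifolds in a complex manifold}, Adv. Math. 214 (2007), 157--180.

\bibitem{BT} M.\,S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. 113 (1981), 387--421.

\bibitem{BCH} S. Berhanu, P.\,D. Cordaro and J. Hounie, \emph{An Introduction to Involutive Structures}, Cambridge University Press, 2008.

\bibitem{E} P. Ebenfelt, \emph{Finite jet determination of holomorphic mappings at the boundary}, Asian J. Math. 5 (2001), 637--662.

\bibitem{KiZ} S.-Y. Kim and D. Zaitsev, \emph{Equivalence and embedding problems for CR-structures of any codimension}, Topology 44 (2005), 557--584.

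\bibitem{KN} I. Kossovskiy and V. Novelli, \emph{On the regularity of nondegenerate hypo-analytic structures of hypersurface type}, arXiv preprint, January 2025.

\bibitem{KZ} I. Kossovskiy and D. Zaitsev, \emph{Real-analytic coordinates for smooth strictly pseudoconvex CR-structures}, Math. Res. Lett. 29 (2022), 1461--1484.

\bibitem{KZ2} I. Kossovskiy and D. Zaitsev, \emph{Sphericity and analyticity of a real hypersurface in low regularity}, 2025, as cited in \cite{KN}.

\bibitem{Ma} M.\,E. Marson, \emph{Wedge extendability for hypo-analytic structures}, Comm. Partial Differential Equations 17 (1992), 579--592.

\bibitem{Me} J. Merker, \emph{On envelopes of holomorphy of domains covered by Levi-flat hats and the reflection principle}, Ann. Inst. Fourier 52 (2002), 1443--1523.

\bibitem{MMZ} F. Meylan, N. Mir and D. Zaitsev, \emph{Approximation and convergence of formal CR-mappings}, Int. Math. Res. Not. 2003, no. 4, 211--242.

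\bibitem{N} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic Functions 1 (1958), 172--189.

\bibitem{PK} S.\,I. Pinchuk and S.\,V. Khasanov, \emph{Asymptotically holomorphic functions and their applications}, Mat. Sb. 134 (1987), 546--555.

\bibitem{T} F. Treves, \emph{Hypo-Analytic Structures: Local Theory}, Princeton University Press, 1992.

\bibitem{Tu} A.\,E. Tumanov, \emph{Extension of CR-functions into a wedge from a manifold of finite type}, Mat. Sb. 136 (1988), 128--139.

\bibitem{W} S.\,M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}

\end{document}
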